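\documentclass[leqno]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}

\newcommand{\scrp}{\mathscr{P}}
\newcommand{\scrs}{\mathscr{S}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\ov}{\overline}
\newcommand{\x}{\overline x_0}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Homotopy groups of reduced suspensions]{Homotopy groups of reduced suspensions are direct limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brazas and Gillespie proved that the fundamental group of the reduced suspension of a based Hausdorff space is canonically a direct limit of finitely generated free groups and infinite earring groups, and is therefore locally free. We give a short proof. A single self-map of the suspension, which stretches the vertical coordinate, carries any given loop into the suspension of a shrinking union of Peano continua. By means of a space-filling curve, the same fact applies to homotopies. The resulting direct limit formula holds for homotopy groups in every dimension.
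\end{abstract}

\maketitle

\section{Introduction}

The reduced suspension $\Sigma X$ of a well-pointed space $(X,x_0)$ has free fundamental group. Without a hypothesis on the basepoint this fails, as two familiar examples show.
\begin{enumerate}
\item The suspension of a convergent sequence $\bbe_0$, based at its limit, is the infinite earring $\bbe_1$. Its fundamental group is locally free but not free \cite{CC}.
\item The suspension of the topologist's sine curve, based at the origin, has the homotopy type of the harmonic archipelago. Its fundamental group is locally free and contains the rationals \cite{CHM}.
\end{enumerate}
Corson and Hojka \cite{CH} determined when the archipelago group embeds in $\pi_1(\Sigma X,\x)$, for Hausdorff $X$ that are first countable at $x_0$. Brazas and Gillespie \cite{BG} described $\pi_1(\Sigma X,\x)$ for all Hausdorff $X$. Our purpose is to give a simpler proof of their description.

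Following \cite{BG}, write $\scrp$ for the collection of subspaces $A$ with $x_0\in A\subseteq X$ whose path components form a countable family of Peano continua clustering at $x_0$. We order $\scrp$ by inclusion. The case $n=1$ of the following statement is the main result of that paper \cite[Theorem 1.1]{BG}.

\begin{theorem}\label{mainthm}
If $(X,x_0)$ is a based Hausdorff space, then $\scrp$ is directed and, for each $n\geq 1$, the homomorphism
\[\psi:\varinjlim_{A\in\scrp}\pi_n(\Sigma A,\x)\to\pi_n(\Sigma X,\x)\]
induced by the inclusions is an isomorphism.
\end{theorem}

We also reprove the identification of the terms of the limit when $n=1$, together with its main consequence \cite[Lemma 4.9 and Theorem 1.2]{BG}.

\begin{theorem}\label{locfree}
If $(X,x_0)$ is a based Hausdorff space and $A\in\scrp$, then $\pi_1(\Sigma A,\x)$ is a finitely generated free group or is isomorphic to $\pi_1(\bbe_1)$. Consequently, $\pi_1(\Sigma X,\x)$ is locally free.
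\end{theorem}

In \cite{BG}, surjectivity and injectivity of $\psi$ are proved separately. For the first, a loop is put into a normal form by infinitely many controlled homotopies. For the second, an open subset of the square is triangulated, and a null-homotopy is rebuilt on it using the homotopy extension property. Both constructions need continuity checks against an explicit neighborhood base at $\x$.

We replace both constructions by composition with one map $s:\Sigma X\to\Sigma X$, which stretches the middle third of the suspension coordinate over the whole interval. This map is homotopic to the identity, and continuity of a composition is automatic. It remains only to show that $s\circ f$ lands in some $\Sigma A$. That is a statement about the \emph{image} of $f$, so a space-filling curve reduces it to the case of a loop, where it takes a few lines.

Several ingredients come from earlier work. Stretching the suspension coordinate is a standard device, and vertical deformations of loops are used in both \cite{CH} and \cite{BG}. The idea of projecting pieces of the middle band to $X$, and the compactness argument showing that the projections cluster, come from the proof of \cite[Lemma 4.10]{BG}. Proposition \ref{union} is essentially \cite[Proposition 4.7]{BG}; we derive it more quickly from a classical observation about continua. The retraction and the shrinking paths in Lemma \ref{terms} are those of \cite[Lemma 4.9]{BG}. No result of \cite{BG} or \cite{CH} is assumed.

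\section{Notation and Preliminaries}

We fix a Hausdorff space $X$ with basepoint $x_0$ and put $I=[0,1]$. Maps are continuous, and countable families may be finite or empty.

\begin{definition}
A countable family $\{P_j\}$ of subsets of $X$ \textit{clusters at} $x_0$ if each neighborhood of $x_0$ contains $P_j$ for all but finitely many $j$. A \textit{Peano continuum} is a nonempty metrizable space that is compact, connected, and locally connected.
\end{definition}

We use the following textbook facts \cite[\S\S 23, 27, 31]{Willard}.
\begin{enumerate}
\item A Hausdorff continuous image of a compact metrizable space is compact and metrizable.
\item A space is locally connected if and only if the components of its open subsets are open. Local connectedness passes to open subspaces and to quotients.
\item (Hahn--Mazurkiewicz) A Hausdorff space is a Peano continuum if and only if it is a continuous image of $I$. Peano continua are path connected and locally path connected.
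\end{enumerate}

\subsection{Reduced suspensions}

Let $q:X\times I\to\Sigma X$ be the quotient map that collapses the closed set $(\{x_0\}\times I)\cup(X\times\{0,1\})$ to the basepoint $\x$. Then $q$ is a closed map, and it restricts to a homeomorphism $(X\setminus\{x_0\})\times(0,1)\to\Sigma X\setminus\{\x\}$. The space $\Sigma X$ is path connected.

If $A$ is closed in $X$ and contains $x_0$, then the continuous injection $\Sigma A\to\Sigma X$ is a closed map, because $q|_{A\times I}$ is. We therefore identify $\Sigma A$ with the subspace $q(A\times I)$.

\subsection{The stretching map}\label{stretch}

Let $\rho:I\to I$ equal $0$ on $[0,1/3]$, equal $1$ on $[2/3,1]$, and be affine on $[1/3,2/3]$. Define
\[s:\Sigma X\to\Sigma X,\qquad s(q(x,t))=q(x,\rho(t)).\]
Since $q\times \mathrm{id}_I$ is a quotient map, the formula
\[(q(x,t),u)\mapsto q\big(x,(1-u)t+u\rho(t)\big)\]
defines a based homotopy from the identity to $s$. This homotopy carries each subspace $\Sigma A$ into itself.

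\section{Stretching loops in $\Sigma X$}\label{loops}

Let $\alpha:I\to\Sigma X$ be a loop based at $\x$. On the open set $U=\alpha^{-1}(\Sigma X\setminus\{\x\})$ we can write
\[\alpha(t)=q(g(t),h(t))\]
for maps $g:U\to X\setminus\{x_0\}$ and $h:U\to(0,1)$.

Cut each component of $U$ into compact intervals at a two-sided increasing sequence converging to its ends. Using uniform continuity, cut each of these into finitely many compact intervals on which $h$ varies by at most $1/6$. The result is a countable cover $\scrs$ of $U$ by compact intervals with disjoint interiors, which is locally finite in $U$. Put
\[\mcj=\{J\in\scrs\mid h(J)\cap[1/3,2/3]\neq\emptyset\}.\]
On the intervals of $\scrs\setminus\mcj$, the function $\rho\circ h$ takes values in $\{0,1\}$. Hence
\begin{equation}\label{formula}
s(\alpha(t))=\begin{cases} q\big(g(t),\rho(h(t))\big) & \text{if } t\in\bigcup\mcj,\\ \x & \text{otherwise.}\end{cases}
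\end{equation}

\begin{lemma}\label{cluster}
The sets $g(J)$, $J\in\mcj$, are Peano continua that cluster at $x_0$.
\end{lemma}

\begin{proof}
Each $g(J)$ is a Peano continuum by the Hahn--Mazurkiewicz theorem. Let $V$ be an open neighborhood of $x_0$. Since $q$ is a closed map,
\[K=\alpha^{-1}\Big(q\big((X\setminus V)\times[1/6,5/6]\big)\Big)\]
is compact. It lies in $U$, so it meets only finitely many members of $\scrs$. Every $J\in\mcj$ has $h(J)\subseteq[1/6,5/6]$, so $g(J)\subseteq V$ whenever $J$ misses $K$.
\end{proof}

\begin{proposition}\label{compress}
Let $f:Y\to\Sigma X$ be a map from a Peano continuum. There is a countable family $\{P_j\}$ of Peano continua in $X$, clustering at $x_0$, such that
\[s(f(Y))\subseteq q(A\times I),\quad\text{where } A=\{x_0\}\cup\bigcup_j P_j.\]
\end{proposition}

\begin{proof}
By the Hahn--Mazurkiewicz theorem, $f(Y)$ is the image of a path. Join both ends of this path to $\x$ to obtain a based loop $\alpha$ whose image contains $f(Y)$. By \eqref{formula} and Lemma \ref{cluster}, the family $\{g(J)\}_{J\in\mcj}$ associated to $\alpha$ has the required properties.
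\end{proof}

\section{The direct limit and local freeness}

To apply Proposition \ref{compress}, we need to know that the set $A$ it produces belongs to $\scrp$. The reason is the classical fact that a continuum cannot fail to be locally connected at just one point (see \cite[Chapter V]{Nadler}). We include a proof.

\begin{lemma}\label{onepoint}
Let $Y$ be a compact connected metrizable space and let $p\in Y$. If $Y\setminus\{p\}$ is locally connected, then so is $Y$.
\end{lemma}

\begin{proof}
Let $O\subseteq Y$ be open. Each component $E$ of $O$ is closed in $O$, and $E\setminus\{p\}$ is open in $Y$. So it suffices to show that, if $p\in O$, then $p$ is interior to its component in $O$.

Choose an open set $V$ with $p\in V\subseteq\ov V\subseteq O$. The compact set $\ov V\setminus V$ is covered by the disjoint open sets $E\setminus\{p\}$, so it meets only finitely many $E$. If $E$ misses both $p$ and $\ov V\setminus V$, then $E\cap V=E\cap\ov V$ is a proper clopen subset of $Y$, and so is empty. Thus $V$ meets only finitely many components of $O$. Deleting from $V$ those that do not contain $p$ leaves an open neighborhood of $p$ inside its component.
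\end{proof}

\begin{proposition}\label{union}
Let $\{P_j\}$ be a countable family of Peano continua in $X$ that clusters at $x_0$, and let $A=\{x_0\}\cup\bigcup_jP_j$. Then $A\in\scrp$. Moreover, $A$ is compact and metrizable, and its path components not containing $x_0$ are open in $A$.
\end{proposition}

\begin{proof}
Let $L=\{\infty\}\cup\coprod_jP_j$ be the one-point compactification of the disjoint union, with $\infty$ isolated if the family is finite. It is compact, Hausdorff, and second countable, hence metrizable. Let $\phi:L\to A$ be the inclusion on each $P_j$ and send $\infty$ to $x_0$. The clustering hypothesis makes this surjection continuous at $\infty$. So $A$ is compact and metrizable, and $\phi$ is a closed map. It follows that $A\setminus\{x_0\}$ is a quotient of the open subset $\phi^{-1}(A\setminus\{x_0\})$ of $\coprod_jP_j$, and is therefore locally connected.

Let $Y$ be a component of $A$. Then $Y$ is compact, and $Y\setminus\{x_0\}$ is open in $A\setminus\{x_0\}$, hence locally connected. Applying Lemma \ref{onepoint} if $x_0\in Y$, we see that $Y$ is a Peano continuum. In particular, the components of $A$ are its path components.

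Each $P_j$ lies in a single component, so there are countably many components. If $V$ is a neighborhood of $x_0$, then $A\setminus V$ is covered by finitely many $P_j$, and so meets only finitely many components. Thus the components cluster at $x_0$.
\end{proof}

Every $A\in\scrp$ has the form considered in Proposition \ref{union}, with its path components as the $P_j$. In particular $A$ is closed in $X$, and $\Sigma A$ is a subspace of $\Sigma X$.

\begin{corollary}\label{directed}
If $A,A'\in\scrp$, then $A\cup A'\in\scrp$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{union} to the path components of $A$ together with those of $A'$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{mainthm}]
The set $\scrp$ contains $\{x_0\}$ and is directed by Corollary \ref{directed}. By Propositions \ref{compress} and \ref{union}, if $f$ is a map from a Peano continuum to $\Sigma X$, then $s\circ f$ has image in $\Sigma A$ for some $A\in\scrp$.

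Every based map $f:S^n\to\Sigma X$ is based homotopic to $s\circ f$, which has image in some $\Sigma A$. So $\psi$ is surjective.

Suppose that $A\in\scrp$ and that a based map $f:S^n\to\Sigma A$ extends to a map $F:D^{n+1}\to\Sigma X$. Then $s\circ F$ extends $s\circ f$ and has image in $\Sigma A'$ for some $A'\in\scrp$. By Section \ref{stretch}, $f$ is based homotopic to $s\circ f$ within $\Sigma A$. Hence $[f]$ is trivial in $\pi_n(\Sigma(A\cup A'),\x)$, and $\psi$ is injective.
\end{proof}

\begin{remark}
A singular chain involves finitely many simplices, so $s$ carries it into some $\Sigma A$. The same argument, with cycles and bounding chains in place of $f$ and $F$, shows that $\varinjlim_{A\in\scrp}H_n(\Sigma A)\to H_n(\Sigma X)$ is an isomorphism for every $n$.
\end{remark}

It remains to identify the groups $\pi_1(\Sigma A,\x)$. The subdivision from Section \ref{loops} serves for this as well.

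\begin{lemma}\label{terms}
Let $A\in\scrp$, and let $C\subseteq A$ contain $x_0$ and meet each path component of $A$ in exactly one point. Then $C$ is finite or homeomorphic to $\bbe_0$ with limit $x_0$, and inclusion induces an isomorphism $\pi_1(\Sigma C,\x)\to\pi_1(\Sigma A,\x)$.
\end{lemma}

\begin{proof}
The first assertion holds because $C$ is Hausdorff and its points cluster at $x_0$. Let $A_0$ be the path component of $x_0$ in $A$, and let $r:A\to C$ send each path component to its point in $C$. By Proposition \ref{union}, $r$ is locally constant off $A_0$. It is continuous at points of $A_0$, since the preimage of a neighborhood of $x_0$ is the complement of finitely many compact path components. So $\Sigma r$ retracts $\Sigma A$ onto $\Sigma C$, which proves injectivity.

For surjectivity, fix a metric on $A$. For each $x\in A$, choose a path $\gamma_x$ in $A$ from $x$ to $r(x)$ whose diameter is at most twice the infimum over all such paths. Then $\diam\gamma_x\to0$ as $x\to x_0$. For $x\in A_0$, this follows from local path connectedness of $A_0$. For $x\notin A_0$, it holds because the other path components are compact, miss $x_0$, and cluster at $x_0$.

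Let $\alpha$ be a based loop in $\Sigma A$, and use the notation of Section \ref{loops} with $A$ in place of $X$. For $J\in\mcj$, let $a_J$ be the value of $g$ at the left endpoint of $J$, and put $Q_J=g(J)\cup\gamma_{a_J}(I)$. These sets cluster at $x_0$, by Lemma \ref{cluster} and the choice of the paths. Contracting $g|_J$ to $a_J$ and then following $\gamma_{a_J}$ gives a free homotopy $G_J:J\times I\to Q_J$ from $g|_J$ to the constant map at $r(a_J)$.

Let $k:\bigcup\mcj\to I$ be affine on each $J\in\mcj$, with $k(t)=\lfloor\rho(h(t))\rfloor\in\{0,1\}$ at each endpoint $t$. For $t\in J\in\mcj$ and $u\in I$, set
\begin{align*}
H_1(t,u)&=q\big(g(t),\,(1-u)\rho(h(t))+uk(t)\big),\\
H_2(t,u)&=q\big(G_J(t,u),\,k(t)\big).
\end{align*}
For $t\in I\setminus\bigcup\mcj$, set $H_1(t,u)=H_2(t,u)=\x$. Both functions are well defined, since $H_2(t,u)=\x$ at every endpoint $t$. If an endpoint $t$ is shared with an interval $J'\in\scrs\setminus\mcj$, then $\rho(h(t))=k(t)\in\{0,1\}$, so both functions are constant on $J'\times I$. By local finiteness of $\scrs$, they are continuous on $U\times I$.

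Now let $N$ be a neighborhood of $\x$ in $\Sigma A$. By the tube lemma, $N$ contains $q(V\times I)$ for some neighborhood $V$ of $x_0$ in $A$. The union $Z$ of the finitely many $J\in\mcj$ with $Q_J\nsubseteq V$ is a compact subset of $U$, and both functions map the open set $(I\setminus Z)\times I$ into $N$. So they are also continuous at points of $(I\setminus U)\times I$.

By \eqref{formula}, $H_1$ followed by $H_2$ is a path-homotopy from $s\circ\alpha$ to a loop in $\Sigma C$. Since $[\alpha]=[s\circ\alpha]$ in $\pi_1(\Sigma A,\x)$, this proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locfree}]
The space $\Sigma C$ in Lemma \ref{terms} is a point, a finite wedge of circles, or a copy of $\bbe_1$. This gives the first assertion. Free groups are locally free, and so is $\pi_1(\bbe_1)$ \cite[Theorem 2.5]{CC}. A direct limit of locally free groups is locally free \cite[Lemma 24]{CHM}, so the second assertion follows from Theorem \ref{mainthm}.
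\end{proof}

\end{document}
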